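\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Step}[1]{\medskip\noindent{\sc Step~#1.} }
\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\emergencystretch15pt \frenchspacing

\title[The squeezing problem for finitely connected domains]{Solution of the squeezing problem for finitely connected planar domains}
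\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng, Tang and Tsai conjectured that the squeezing function of a finitely connected planar domain is realized by a conformal map onto a circularly slit disk. Gumenyuk and Roth gave a counterexample in each connectivity $m\ge3$. We identify the extremal maps for every finitely connected domain and every point. Once the outer boundary component is chosen, the extremal map is unique up to rotation, and it is characterized by a quadratic differential built from a probability measure on a circle. It follows that the conjectured formula fails for \emph{every} domain of connectivity $m\ge3$ without degenerate boundary components: it can hold only on three analytic arcs if $m=3$, and only at finitely many points if $m\ge4$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Write $\D_r:=\{w\in\C\colon|w|<r\}$ and $\D:=\D_1$. Given a domain $\Omega\subset\C$, let $\mathcal U(\Omega)$ be the set of injective holomorphic maps of $\Omega$ into $\D$. If this set is non-empty, then
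$$
S_\Omega(z):=\sup\big\{\dist\big(0,\partial f(\Omega)\big)\colon f\in\mathcal U(\Omega),\ f(z)=0\big\},\qquad z\in\Omega,
$$
is called the \textsl{squeezing function} of $\Omega$. It is due to Deng, Guan and Zhang~\cite{DGZ}, who defined it in all dimensions and showed that the supremum is attained. The maps attaining it are called \textsl{extremal}.

Ng, Tang and Tsai~\cite{NTT} computed $S_\Omega$ for an annulus and proposed a formula for all finitely connected domains. Gumenyuk and Roth~\cite{GR} found all extremal maps of an annulus, and for each $m\ge3$ they constructed an $m$-connected domain, with $m-2$ very small boundary components, and a point at which the proposed formula is false. Solynin~\cite{So} gave examples of each connectivity in which it is true at some point, and \"Okten~\cite{Ok} obtained two-sided bounds for $S_\Omega$. These papers leave open what the extremal maps are when $m\ge3$, whether they are unique, and how often the formula holds.

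In this paper we answer these three questions. We introduce a class of canonical slit domains, prove an existence and uniqueness theorem for conformal maps onto them, and show that these maps solve the squeezing problem.

\section{Main results}
Let $\Omega\subset\C$ be $m$-connected, $2\le m<\infty$, with boundary components $\Gamma_0,\ldots,\Gamma_{m-1}$ on the Riemann sphere. A component is \textsl{degenerate} if it is a single point. A \textsl{circularly slit disk} is a domain containing $0$ that is obtained from $\D$ by deleting finitely many points and closed arcs of circles centered at $0$. For $z\in\Omega$ and non-degenerate $\Gamma_j$ there is exactly one conformal map $f_{z,j}$ of $\Omega$ onto a circularly slit disk such that
\begin{equation}\label{EQ_norm}
f(z)=0,\qquad f'(z)>0,\qquad \Gamma_j\text{ corresponds to }\partial\D;
\end{equation}
see \cite[\S15.6]{Co}. The formula conjectured in~\cite{NTT}, for domains without degenerate boundary components, is
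\begin{equation}\label{EQ_conj}
S_\Omega(z)=\max_j\,\dist\big(0,\partial f_{z,j}(\Omega)\big).
\end{equation}

To describe the domains that take the place of circularly slit disks, put
$$
h_\zeta(w):=\frac{w}{w-\zeta}+\frac{\bar\zeta w}{1-\bar\zeta w}
=\frac12\,\frac{w+\zeta}{w-\zeta}+\frac12\,\frac{1+\bar\zeta w}{1-\bar\zeta w}
=\frac{(1-|\zeta|^2)\,w}{(w-\zeta)(1-\bar\zeta w)},
$$
and let $H_\mu:=\int h_\zeta\di\mu(\zeta)$ for a real measure $\mu$ with compact support in $\D$. This function is real on $\partial\D$. If $\mu$ is a probability measure on $\overline{\D}_r$, then
\begin{equation}\label{EQ_Hbounds}
\Re H_\mu(w)\ge\frac{1-r}4,\qquad |H_\mu(w)|\le\frac2{|w|-r},\qquad r<|w|\le1.
\end{equation}
Using the principal square root we can therefore define the harmonic function
\begin{equation}\label{EQ_p}
p_\mu(w):=\Re\int_1^w\sqrt{H_\mu(\xi)}\,\frac{\mathrm d\xi}{\xi}=-\int_{|w|}^1\Re\sqrt{H_\mu(tw/|w|)}\,\frac{\mathrm dt}t .
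\end{equation}
It vanishes on $\partial\D$, and by~\eqref{EQ_Hbounds} it is continuous on $\{r\le|w|\le1\}$.

\begin{definition}
Let $K\subset\D\setminus\{0\}$ be a non-empty compact set with finitely many components such that $D:=\D\setminus K$ is connected, and let $r:=\dist(0,K)$. We call $D$ a \textsl{balanced slit disk} if there is a probability measure $\mu$ on $K\cap\partial\D_r$ such that $p_\mu$ is constant on each component of $K$.
\end{definition}

\begin{remark}\label{RM_shape}
Since $|\arg\sqrt{H_\mu}|<\pi/4$, the function $p_\mu$ increases strictly in every direction within $\pi/4$ of the radial one. Hence each component of $K$ is a point or a Jordan arc on which $\log|w|$ is a $1$-Lipschitz function of $\arg w$. Off the circle $\partial\D_r$, these arcs run along trajectories of the quadratic differential $-H_\mu(w)\,\mathrm dw^2/w^2$. For example, if $\mu$ is the Dirac measure $\delta_r$, then $p_\mu$ has the same level lines as the harmonic measure of $[0,r]$ in the Gr\"otzsch ring $\D\setminus[0,r]$.
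\end{remark}

Our main result says that \eqref{EQ_conj} becomes true when circularly slit disks are replaced by balanced ones.

\begin{theorem}\label{TH_main}
Let $\Omega$ be $m$-connected, $m\ge2$, let $z\in\Omega$, and let $\Gamma_j$ be non-degenerate.
\begin{itemize}
\item[(A)] There is exactly one conformal map $F_{z,j}$ of $\Omega$ onto a balanced slit disk that satisfies~\eqref{EQ_norm}.
\item[(B)] If $f\in\mathcal U(\Omega)$, $f(z)=0$, and $\Gamma_j$ corresponds to the outer boundary of $f(\Omega)$, then
$$\dist\big(0,\partial f(\Omega)\big)\le\dist\big(0,\partial F_{z,j}(\Omega)\big),$$
with equality only for $f=e^{i\theta}F_{z,j}$, $\theta\in\R$.
\end{itemize}
Consequently, with $j$ running over the non-degenerate components,
\begin{equation}\label{EQ_true}
S_\Omega(z)=\max_j\,\dist\big(0,\partial F_{z,j}(\Omega)\big),
\end{equation}
and the extremal maps are the rotations of those $F_{z,j}$ that attain this maximum.
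\end{theorem}

This allows us to say exactly where~\eqref{EQ_conj} holds. Let $E_j$ be the set of all $z\in\Omega$ for which the slits of $f_{z,j}(\Omega)$ lie on one and the same circle.

\begin{theorem}\label{TH_fail}
Let $\Omega$ be any $m$-connected domain, $m\ge3$, without degenerate boundary components.
\begin{itemize}
\item[(A)] $F_{z,j}=f_{z,j}$ if and only if $z\in E_j$. Hence \eqref{EQ_conj} holds at $z$ if and only if $z\in E_j$ for some $j$ attaining the maximum in~\eqref{EQ_true}.
\item[(B)] If $m=3$, then each $E_j$ is a simple analytic arc with both ends tending to $\Gamma_j$. Formula~\eqref{EQ_conj} fails off these three arcs, and it holds on them near their ends.
\item[(C)] If $m\ge4$, then \eqref{EQ_conj} holds for at most finitely many $z\in\Omega$.
\item[(D)] If $m\ge5$, then for almost every conformal type of $\Omega$, formula \eqref{EQ_conj} holds at no point of $\Omega$.
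\end{itemize}
\end{theorem}

Solynin \cite[Question~5]{So} asked whether the extremal domains can be characterized by quadratic differentials, and Theorem~\ref{TH_main} gives such a characterization. For the domains considered here, Theorem~\ref{TH_fail} also settles his Questions~1 and~3; a version of the latter appears in~\cite{Ok}. Namely, circularly slit disks are extremal on an open set of points only if $m=2$, and a disk with slits of different radii is never extremal. The ``if'' part of the first sentence of~(A) is a restatement of \cite[Lemma~1]{So}.

\begin{remark}
The appearance of a quadratic differential is what Schiffer's variational method~\cite{Sch,Du} predicts. Maps onto complements of trajectories also govern the conformal embedding problems studied in \cite{FB,KPT}. The main point of Theorem~\ref{TH_main} is that the necessary condition is sufficient and has only one solution, although the measure $\mu$ is not known in advance. We show that the second variation has a definite sign at \emph{every} solution of a regularized problem. Then we use the classical continuity method to deform that problem into the one solved by $f_{z,j}$, the maximization of $f'(z)$.
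\end{remark}

Section~\ref{S_aux} contains the tools from the theory of conformal maps that we need. The second variation is estimated in Section~\ref{S_second}, and the regularized problem is solved in Section~\ref{S_reg}. Theorems~\ref{TH_main} and~\ref{TH_fail} are proved in Sections~\ref{S_main} and~\ref{S_fail}.

\section{Kernel convergence and boundary variation}\label{S_aux}
A \textsl{perforated disk} is a domain $D=\D\setminus(K_1\cup\ldots\cup K_n)$ containing $0$, where $n\ge1$ and the \textsl{holes} $K_j$ are pairwise disjoint compact connected subsets of $\D$. Let $\F(D)$ be the set of all $f\in\mathcal U(D)$ with $f(0)=0$, $f'(0)>0$ and $|f(z)|\to1$ as $|z|\to1$. We equip it with a metric inducing locally uniform convergence. For $f\in\F(D)$, the image $f(D)$ is a perforated disk, and we write $K_j(f)$ for its hole corresponding to $K_j$. Put
$$
d(f):=\dist\big(0,\partial f(D)\big),\qquad \ell_z(f):=\log|f(z)/z|,\qquad \ell_0(f):=\log f'(0).
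$$
The facts in the first lemma are standard.

\begin{lemma}\label{LM_compact}
Let $D$ be a perforated disk.
\begin{itemize}
\item[(A)] $\F(D)$ is compact. There is $t>0$ such that for all $f\in\F(D)$ the holes of $f(D)$ lie in $\{t\le|w|\le1-t\}$, and $t\le|f(z)/z|\le1/t$ for $0<|z|\le t$.
\item[(B)] Let $f_k\to f$ in $\F(D)$. Then each neighbourhood of $K_j(f)$ contains $K_j(f_k)$ for large $k$, and each point of $\partial K_j(f)$ is a limit of points $w_k\in K_j(f_k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $s<1$ so that the holes of $D$ lie in $\D_s$. The function $-\log|f|$ is positive and harmonic in $D\setminus\{0\}$, with mean value $\log(1/s)$ on $\partial\D_s$. Harnack's inequality and the maximum principle give $|f(z)|\ge|z|^C$ for $s\le|z|<1$, with $C$ independent of $f$. Compactness now follows from the theorems of Montel and Hurwitz. The holes of $f(D)$ lie inside $f(\partial\D_s)$ and outside the image of a fixed disk about $0$, so compactness gives the rest of~(A).

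If $C\subset D$ is a Jordan curve closely surrounding $K_j$, then $K_j(f_k)$ lies inside $f_k(C)$, and $f_k\to f$ uniformly on $C$. This proves the first claim in~(B). If the second one failed at $w\in\partial K_j(f)$, then along a subsequence a fixed disk $B\ni w$ would lie in $f_k(D)$. By the theorems of Vitali and Hurwitz, $f_k^{-1}$ would converge in $B$ to an injective map $h\colon B\to D$ that agrees with $f^{-1}$ on $B\cap f(D)$. Then $w=f(h(w))\in f(D)$, which is false.
\end{proof}

We use the following classical theorem.

\begin{proposition}[Schiffer \cite{Sch}; see {\cite[Chapter~10]{Du}}]\label{PR_Schiffer}
Let $K\subset\C$ be a non-degenerate continuum with connected complement, and let $Q$ be holomorphic and zero-free near $K$. Suppose that
$$\Re\big(a_\varepsilon Q(w_0)\big)+O(\varepsilon^3)\ge0$$
for every $w_0\in K$ and every family of maps $F_\varepsilon$ that are univalent outside subcontinua of $K$ of diameter $\varepsilon\to0$ containing $w_0$ and satisfy
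$$F_\varepsilon(w)=w+\frac{a_\varepsilon}{w-w_0}+O(\varepsilon^3),\qquad a_\varepsilon=O(\varepsilon^2),$$
uniformly outside each neighbourhood of $w_0$. Then $K$ is an analytic arc along which $Q(w)\,\mathrm dw^2<0$.
\end{proposition}

\begin{lemma}\label{LM_Schiffer}
Let $z_1,\ldots,z_q\in D$ and $\Phi\in C^2(\R^q)$. Let $f$ be a local maximum point of $\Phi(\ell_{z_1},\ldots,\ell_{z_q})$ in $\F(D)$, and put $\nu:=\sum_i\partial_i\Phi\,\delta_{f(z_i)}$, with the derivatives taken at $f$. If $K_j(f)$ is non-degenerate and contains no zero of $H_\nu$, then it is an analytic arc along which $H_\nu(w)\,\mathrm dw^2/w^2<0$.
\end{lemma}
\begin{proof}
Take $w_0$ and $F_\varepsilon$ as in Proposition~\ref{PR_Schiffer}, with $K=K_j(f)$. The map
$$T_\varepsilon(w):=w\Big(1-\frac{\bar a_\varepsilon w}{\bar w_0(1-\bar w_0w)}\Big)$$
is univalent in a fixed neighbourhood of $\overline\D$ for small $\varepsilon$. Hence $G_\varepsilon:=T_\varepsilon\circ(F_\varepsilon-F_\varepsilon(0))$ is univalent on $f(D)\cup\partial\D$, and
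\begin{align*}
\log\Big|\frac{G_\varepsilon(w)}w\Big|&=\Re\Big(\frac{a_\varepsilon}{w_0(w-w_0)}-\frac{a_\varepsilon\bar w}{w_0(1-w_0\bar w)}\Big)+O(\varepsilon^3)\\
&=-\Re\frac{a_\varepsilon h_w(w_0)}{w_0^2}+O(\varepsilon^3).
\end{align*}
On $\partial\D$ this is $O(\varepsilon^3)$. By the Schwarz Lemma, composing $G_\varepsilon$ with a Riemann map of the interior of $G_\varepsilon(\partial\D)$ that fixes $0$ changes the expression only by $O(\varepsilon^3)$. We obtain maps in $\F(D)$ that tend to $f$ and change the value of $\Phi$ by $-\Re\big(a_\varepsilon H_\nu(w_0)/w_0^2\big)+O(\varepsilon^3)$. So Proposition~\ref{PR_Schiffer} applies with $Q(w)=H_\nu(w)/w^2$.
\end{proof}

\section{The second variation}\label{S_second}
It will be useful to allow small signed perturbations of probability measures. For $r\in(0,1)$, we call $\nu$ \textsl{$r$-admissible} if
$$
\nu=\sigma+\kappa\delta_\zeta,\qquad |\zeta|\le r/2,\qquad \kappa\in\R,\quad|\kappa|\le10^{-4}(1-r),
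$$
where $\sigma$ is a probability measure on $\overline\D_r$. On $\{r<|w|\le1\}$ we have $|h_\zeta|\le3$, so $\Re H_\nu\ge(1-r)/5$ there, and $p_\nu$ can be defined by~\eqref{EQ_p}. The aim of this section is the following local inequality.

\begin{proposition}\label{PR_local}
For $0<r<R<1$ there is $\varepsilon_0>0$ with the following property. Let $\nu=\sigma+\kappa\delta_\zeta$ be $r$-admissible, and let $D\supset\overline\D_R$ be a perforated disk such that $p_\nu$ is constant on each hole. Let $g\in\F(D)$, $g\ne\id$, and suppose that $\varphi(w):=\log(g(w)/w)$, with $\varphi(0)\in\R$, satisfies $|\varphi|\le\varepsilon_0$ in $\D_R$. Then $u:=\Re\varphi$ satisfies
$$\int u\di\nu+10^{-4}\,r\,u(\zeta)^2<0.$$
\end{proposition}

Throughout the section we fix $r$, $R$ and $\nu$, and put
$$\rho:=(2r+R)/3,\qquad a:=\log(1/\rho),\qquad w=\rho e^s,\quad s=x+iy.$$
Functions of $w$ are regarded as functions of $s$ with period $2\pi i$. A prime denotes $\mathrm d/\mathrm ds$, and integrals in $y$ are taken over one period. Let $\E$ denote the Dirichlet integral over the cylinder $\Sigma:=\{0<x<a\}$. We abbreviate $H:=H_\nu$, $p:=p_\nu$ and $M=M_1+iM_2:=\sqrt H$. Thus $p_x=M_1$, $p_y=-M_2$, and $M_2=0$ on $\{x=a\}$. Finally, $P_a(y):=a/(\pi(a^2+y^2))$ is the Poisson kernel of a half-plane, and $*$ is convolution on $\R$.

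\begin{lemma}\label{LM_kernel}
There is a periodic function $N(y)\ge ra/2$ such that
$$
\int_0^a\frac{|H|}{(\Re H)^2}\di x\le\frac{1.407\,a}{N(y)}\qquad\text{and}\qquad P_a*H(a+i\,\cdot)\le2.002\,N.
$$
\end{lemma}
\begin{proof}
The function $h_\xi(w)$ is harmonic in $\xi$ for $|\xi|<|w|$. So we may replace $\sigma$ by its balayage onto $\partial\D_\rho$ without changing $H_\sigma$ for $0<x\le a$. Let $\tilde\sigma$ be the periodic lift of the balayage to $\R$. The partial fraction expansion of $\coth$ gives
$$
H_\sigma(s)=\int_\R k(s-i\eta)\di\tilde\sigma(\eta),\qquad k(s):=\frac1s+\frac1{2a-s}.
$$
Put $k_0(y):=2a/(4a^2+y^2)$ and $N:=k_0*\tilde\sigma$. The periodization of $k_0$ is $\frac12\Re\coth(a+iy/2)$, whence
$$N\ge\tfrac12\tanh a\ge\tfrac12(1-\rho)\ge\tfrac12ra.$$
Since $k(a+iy)=2\pi P_a(y)$ and $k_0=\pi P_{2a}$, we also have $P_a*H_\sigma(a+i\,\cdot)=2N$.

Write $s=a(1-t+iY)$ with $0\le t<1$, and $X:=1-t^2+Y^2$. Then $ak=2/(X+2itY)$ and $ak_0=2/(4+Y^2)$, so that
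$$
\Big(\frac{\Im k}{\Re k}\Big)^2=\frac{4t^2Y^2}{X^2},\qquad
1-\frac{k_0}{\Re k}=\frac{(1-t^2)(3Y^2+3+t^2)}{X(4+Y^2)}.
$$
Moreover, $X(3Y^2+3+t^2)\ge3Y^4+(6-2t^2)Y^2\ge Y^2(4+Y^2)$. Therefore
$$\Re k\ge k_0,\qquad (\Im k)^2\le\frac{4t^2}{1-t^2}\,\Re k\,(\Re k-k_0).$$
By the Cauchy--Schwarz inequality, both inequalities remain true with $(H_\sigma,N)$ in place of $(k,k_0)$. With $\xi:=N/\Re H_\sigma\in(0,1]$, this gives
$$
\frac{N^2|H_\sigma|^2}{(\Re H_\sigma)^4}\le\xi^2+\frac{4t^2}{1-t^2}\,\xi^2(1-\xi)\le1+\frac{16}{27}\,\frac{t^2}{1-t^2}.
$$
Substituting $t=\sin\theta$ and using the concavity of the square root, we get
$$
\frac Na\int_0^a\frac{|H_\sigma|}{(\Re H_\sigma)^2}\di x\le\int_0^{\pi/2}\!\sqrt{\cos^2\theta+\tfrac{16}{27}\sin^2\theta}\di\theta\le\frac\pi2\sqrt{\frac{43}{54}}<1.402.
$$
Finally, $1-r\le\frac32(1-\rho)$, and hence
$$|H-H_\sigma|\le3|\kappa|\le10^{-3}N\le10^{-3}\Re H_\sigma.$$
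Both assertions follow, because $1.402\cdot1.001/0.999^2<1.407$.
\end{proof}

Now let $\varphi=u+iv$ be any function holomorphic near $\overline\D_\rho$. Let $\alpha$ be the harmonic function in $\Sigma$ that equals $\Re(\varphi M)$ on $\{x=0\}$ and $0$ on $\{x=a\}$. It is smooth up to the boundary. Put
\begin{equation}\label{EQ_B}
\Lambda:=\alpha_x-i\alpha_y,\qquad \mathcal B(\varphi):=\Re\int_{x=0}\Big(\tfrac12\varphi^2MM'-\varphi M\Lambda\Big)\di y.
\end{equation}
We will see that $\mathcal B$ is the second variation. The next lemma is the central step of the paper.

\begin{lemma}\label{LM_positive}
$\displaystyle\mathcal B(\varphi)\ge\frac r{800}\int_{x=0}u^2\di y$.
\end{lemma}
\begin{proof}
We reflect $\varphi$ into $\Sigma$ and use the harmonic functions
$$A:=M_1+M_2,\qquad B:=M_1-M_2.$$
They are positive on $\overline\Sigma$ because $|\arg M|<\pi/4$. Note that $AB=\Re H$ and $A^2+B^2=2|H|$.

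\Step1 For a smooth periodic function $\psi$ on the line $\{x=c\}$, put
\begin{align*}
T_c(\psi)&:=\int_{x=c}\Big(\tfrac12\Im\big(\overline{\psi M}\,(\psi M)_y\big)+\tfrac12\Re(\psi^2MM')\Big)\di y\\
&\phantom{:}=\int_{x=c}\Big(\tfrac12|M|^2\Im(\bar\psi\psi_y)+\Re(\psi M)\Re(\psi M')\Big)\di y.
\end{align*}
The two expressions agree because $M_y=iM'$. On $\{x=0\}$ we have $\Re(\varphi M\Lambda)=\alpha\alpha_x+\alpha_y\Im(\varphi M)$. Green's formula and an integration by parts therefore give $\mathcal B(\varphi)=\E(\alpha)+T_0(\varphi)$.

Let $\psi(s):=-i\,\overline{\varphi(-\bar s)}$, which is holomorphic on $\overline\Sigma$, and let $\beta:=\Re(\psi M)$. Then $\E(\beta)$ is the integral of the Jacobian of $\psi M$, while $\int\psi^2MM'\di y$ does not depend on $x$. By Stokes' formula, $\E(\beta)=T_a(\psi)-T_0(\psi)$. Hence
\begin{equation}\label{EQ_split}
\mathcal B(\varphi)=\E(\alpha)+\E(\beta)+T_0(\varphi)+T_0(\psi)-T_a(\psi).
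\end{equation}

\Step2 Define $U$ and $V$ on $\overline\Sigma$ by $\alpha+\beta=AU$ and $\alpha-\beta=BV$. On $\{x=0\}$ we have $\psi=-v-iu$, so that
$$\alpha=uM_1-vM_2,\qquad\beta=uM_2-vM_1,\qquad U=u-v,\qquad V=u+v.$$
There we also have $\Im(\bar\psi\psi_y)=-\Im(\bar\varphi\varphi_y)$, and the second expression for $T_0$ yields
\begin{equation}\label{EQ_T0}
T_0(\varphi)+T_0(\psi)=\frac12\int_{x=0}\big(U^2AA_x+V^2BB_x\big)\di y.
\end{equation}
Since $A$ is harmonic, Picone's identity reads
$$|\nabla(AU)|^2=A^2|\nabla U|^2+\operatorname{div}(U^2A\nabla A),$$
and the same holds for $B$ and $V$. Therefore
\begin{equation}\label{EQ_Picone}
\begin{split}
\E(\alpha)+\E(\beta)={}&\frac12\iint_\Sigma\big(A^2|\nabla U|^2+B^2|\nabla V|^2\big)\\
&+\frac12\Big[\int\big(U^2AA_x+V^2BB_x\big)\di y\Big]_{x=0}^{x=a}.
\end{split}
\end{equation}
The term at $x=0$ cancels with~\eqref{EQ_T0}. The term at $x=a$ vanishes, since there $A=B$, $U=-V$ and $A_x+B_x=2(M_2)_y=0$.

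On $\{x=a\}$, the function $M$ is real, $M'=-iM_y$, and $\psi=-v-iu$, where $u$ and $v$ are now evaluated at $-a+iy$. Integrating by parts, we find
$$
-T_a(\psi)=\int\Big(\tfrac12H(uv_y-vu_y)-\tfrac12uvH_y\Big)\di y=\int Huv_y\di y.
$$
As $v_y=u_x$, equations \eqref{EQ_split}--\eqref{EQ_Picone} combine to
\begin{equation}\label{EQ_identity}
\begin{split}
\mathcal B(\varphi)={}&\frac12\iint_\Sigma\big(A^2|\nabla U|^2+B^2|\nabla V|^2\big)\\
&+\int H(a+iy)\,(uu_x)(-a+iy)\di y.
\end{split}
\end{equation}

\Step3 Write $u_0(y):=u(iy)$. The function $U+V$ equals $2u_0$ for $x=0$ and $0$ for $x=a$. Also $A^{-2}+B^{-2}=2|H|/(\Re H)^2$. For each $y$, the Cauchy--Schwarz inequality gives
$$
4u_0^2\le\int_0^a\big(A^2U_x^2+B^2V_x^2\big)\di x\int_0^a\frac{2|H|}{(\Re H)^2}\di x.
$$
By Lemma~\ref{LM_kernel}, the first term in~\eqref{EQ_identity} is at least $(1.407\,a)^{-1}\int Nu_0^2\di y$.

To estimate the second term, map $\{x<0\}$ conformally onto $\D$, sending $-a+iy$ to $0$. The derivative of this map at $-a+iy$ has modulus $1/(2a)$. It turns $u$ into a bounded harmonic function in $\D$. Let $c_0$ be the value of that function at $0$, and $c_1$ the length of its gradient there. By Parseval's identity, $(P_a*u_0^2)(y)\ge c_0^2+c_1^2/2\ge\sqrt2\,|c_0|c_1$. Thus
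$$|uu_x|(-a+iy)\le\frac{(P_a*u_0^2)(y)}{2\sqrt2\,a}.$$
By Fubini's theorem and Lemma~\ref{LM_kernel}, the second term in~\eqref{EQ_identity} is at least $-1.001\,(\sqrt2\,a)^{-1}\int Nu_0^2\di y$. It remains to note that
$$\frac1{1.407}-\frac{1.001}{\sqrt2}>0.7107-0.7079>\frac1{400}\qquad\text{and}\qquad \frac Na\ge\frac r2.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR_local}]
We compare Dirichlet integrals, as in the length--area method, but keep the terms of second order. All implied constants depend only on $r$ and $R$.

Choose $b>0$ with $r<\rho e^{-4b}$ and $\rho e^{4b}<\rho^{3/4}R^{1/4}$. Assume that $\varepsilon_0<\min\{b,1\}$, and put
$$\varepsilon:=\max_{|w|\le\rho e^{4b}}|\varphi|,\qquad\|u\|^2:=\frac1{2\pi}\int_{x=0}u^2\di y.$$
Then $0<\|u\|\le\varepsilon_0$. The Taylor coefficients $c_k$ of $\varphi(w)$ satisfy $|c_k|\rho^k\le\sqrt2\,\|u\|$ and $|c_k|R^k\le1$. Hence $|c_k|(\rho^{3/4}R^{1/4})^k\le2\|u\|^{3/4}$, and so
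\begin{equation}\label{EQ_interp}
\varepsilon^3=O\big(\|u\|^{9/4}\big)=O\big(\varepsilon_0^{1/4}\|u\|^2\big).
\end{equation}
The function $\alpha-\Re(\varphi M)$ vanishes on $\{x=0\}$. By reflection, $\alpha$ extends harmonically to $\{-4b<x\le a\}$, where it is $O(\varepsilon)$.

Let $G:=D\setminus\overline\D_\rho$ and $\omega:=(p-\alpha)\circ g$. The injective map $g$ sends $G$ into the ring domain between $g(\partial\D_\rho)$ and $\partial\D$. In this ring $p-\alpha$ is harmonic, and it vanishes on $\partial\D$. By Green's formula and conformal invariance,
$$
\iint_G|\nabla\omega|^2\le-\int_{x=0}\omega\omega_x\di y,\qquad\text{and likewise}\qquad \iint_G|\nabla p|^2\le-\int_{x=0}pp_x\di y.
$$
We claim that
$$\iint_G\nabla\omega\cdot\nabla p=-\int_{x=0}p\,\omega_x\di y.$$
Indeed, $\omega$ has zero flux around each hole of $D$, because $p-\alpha$ is harmonic across the holes of $g(D)$. So the claimed identity holds if $p$ is replaced by a Lipschitz function that is constant near each hole, is zero near $\partial\D$, and equals $p$ near $\partial\D_\rho$. Now $p$ is Lipschitz, constant on each hole and zero on $\partial\D$. Cutting it off at distance $1/k$ from the holes and from $\partial\D$ produces such functions with uniformly bounded gradients. The claim follows by dominated convergence as $k\to\infty$.

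Put $\chi:=\omega-p$. The last three relations give
\begin{equation}\label{EQ_energy}
0\le\iint_G|\nabla\chi|^2\le\int_{x=0}\big(p\chi_x-\chi p_x-\chi\chi_x\big)\di y.
\end{equation}
For $|x|\le b$ the map $g$ is $s\mapsto s+\varphi(s)$. Hence $\chi=\Re Z-\alpha$ there, where
$$
Z(s):=\int_s^{s+\varphi(s)}(M-\Lambda)=\varphi M+\tfrac12\varphi^2M'-\varphi\Lambda+O(\varepsilon^3)
$$
is holomorphic and periodic. On $\{x=0\}$ we thus have $\chi=O(\varepsilon^2)$ and $\chi_x=O(\varepsilon)$. Next, $\int_{x=0}(p\alpha_x-\alpha p_x)\di y=0$ by Green's formula in $\Sigma$. Finally, $(\Re Z)_x=(\Im Z)_y$, so that on $\{x=0\}$
\begin{align*}
\int\big(p(\Re Z)_x-p_x\Re Z\big)\di y&=\int\big(M_2\Im Z-M_1\Re Z\big)\di y\\
&=-\Re\int ZM\di y.
\end{align*}
In view of~\eqref{EQ_B}, inequality~\eqref{EQ_energy} becomes
$$\Re\int_{x=0}\varphi H\di y+\mathcal B(\varphi)\le O(\varepsilon^3).$$
By the residue theorem, the first term equals $2\pi\int u\di\nu$. For small $\varepsilon_0$, Lemma~\ref{LM_positive} and~\eqref{EQ_interp} now give $\int u\di\nu\le-10^{-3}r\|u\|^2$. Since $|\zeta|\le\rho/2$, Poisson's formula gives $u(\zeta)^2\le3\|u\|^2$, and the proposition follows.
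\end{proof}

\section{A regularized extremal problem}\label{S_reg}
Proposition~\ref{PR_local} requires a gap between the measure and the holes, and a balanced slit disk has no such gap. We create one by measuring the distance from $0$ to a set that surrounds the holes.

Let $D$ be a perforated disk. A compact set $\gamma\subset D\setminus\{0\}$ is a \textsl{screen} if the component of $\D\setminus\gamma$ containing $0$ meets no hole. Fix a screen and put $r(f):=\min_\gamma|f|$. Then
\begin{equation}\label{EQ_gap}
0<r(f)<d(f),\qquad f\in\F(D).
\end{equation}
Indeed, the connected set $f^{-1}(\D_{d(f)})$ contains $0$ and accumulates at a hole, so it meets $\gamma$.

Fix also $z_*\in D\setminus\{0\}$ and $c\ge0$, write $\ell:=\ell_{z_*}$, and assume that for all $f\in\F(D)$
\begin{equation}\label{EQ_small}
|f(z_*)|\le\frac{r(f)}2,\qquad c\le10^{-4}r(f),\qquad 2c|\ell(f)|<10^{-4}\big(1-r(f)\big).
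\end{equation}
For $\tau\in[0,1]$ consider the continuous functional
$$
J_\tau(f):=(1-\tau)\log f'(0)+\tau\big(\log r(f)+c\,\ell(f)^2\big).
$$
The term $c\,\ell^2$ will preserve uniqueness when the screen is later removed. We say that $f\in\F(D)$ is \textsl{$\tau$-critical} if there is a probability measure $\mu$ on $f(\gamma)\cap\partial\D_{r(f)}$ such that $p_\nu$ is constant on each hole of $f(D)$, where
\begin{equation}\label{EQ_nu}
\nu:=(1-\tau)\delta_0+\tau\mu+2\tau c\,\ell(f)\,\delta_{f(z_*)}.
\end{equation}
By~\eqref{EQ_small}, this measure is $r(f)$-admissible.

\begin{proposition}\label{PR_reg}
For each $\tau\in[0,1]$ there is exactly one $\tau$-critical map, and it maximizes $J_\tau$ over $\F(D)$.
\end{proposition}
\begin{proof}
\Step1 \textit{The set of pairs $(\tau,f)$ such that $f$ is $\tau$-critical is closed.}
Let $(\tau_k,f_k)\to(\tau,f)$ be such pairs. Passing to a subsequence, we may assume that the measures $\mu_k$ converge weakly to a probability measure $\mu$ on $f(\gamma)\cap\partial\D_{r(f)}$. By~\eqref{EQ_gap}, $p_{\nu_k}\to p_\nu$ uniformly near the holes of $f(D)$. By Lemma~\ref{LM_compact}\,(B), $p_\nu$ is constant on $\partial K_j(f)$, and hence on $K_j(f)$.

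\Step2 \textit{Each $f_0\in\F(D)$ has a neighbourhood $W$, independent of $\tau$, such that $J_\tau(g)<J_\tau(f)$ whenever $f,g\in W$ are distinct and $f$ is $\tau$-critical.}
Choose $r$ and $R$ with $r(f_0)<r<R<d(f_0)$ and $2c|\ell(f_0)|<10^{-4}(1-r)$. If $W$ is small, then the measure~\eqref{EQ_nu} is $r$-admissible, and Proposition~\ref{PR_local} applies to the domain $f(D)$ and the map $g\circ f^{-1}$, with $\zeta=f(z_*)$. In its notation, $\log|g|=\log|f|+u\circ f$. Hence $\log r(g)\le\log r(f)+\int u\di\mu$ and $\ell(g)=\ell(f)+u(\zeta)$. Therefore
$$J_\tau(g)-J_\tau(f)\le\int u\di\nu+\tau c\,u(\zeta)^2<0.$$

\Step3 \textit{Let $V\subset\F(D)$ be closed and non-empty, and suppose that $J_\tau<\max_VJ_\tau$ on the boundary of $V$ in $\F(D)$. Then $\max_VJ_\tau$ is attained at a $\tau$-critical map.}
Let $(z_i)$ be a dense sequence in $\gamma$. Replace $\log r(f)$ in $J_\tau$ by
$$-\frac1k\log\sum_{i=1}^k|f(z_i)|^{-k},$$
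and let $f_k$ maximize the resulting functional over $V$. These functionals tend to $J_\tau$ uniformly on $\F(D)$. So $f_k$ is an interior point of $V$ for large $k$, and along a subsequence $f_k$ tends to a map $f$ that maximizes $J_\tau$ over $V$.

The measure $\nu_k$ that Lemma~\ref{LM_Schiffer} associates with $f_k$ has the form~\eqref{EQ_nu}, with $f_k$ in place of $f$. In place of $\mu$ it has the probability measure $\mu_k$ that gives each $f_k(z_i)$, $i\le k$, a mass proportional to $|f_k(z_i)|^{-k}$. For fixed $\eta>0$, the $\mu_k$-measure of $\{|w|>r(f)+\eta\}$ decays exponentially. So along a further subsequence $\mu_k$ tends to a probability measure $\mu$ on $f(\gamma)\cap\partial\D_{r(f)}$. Define $\nu$ by~\eqref{EQ_nu}.

Take a simply connected neighbourhood $O$ of $K_j(f)$ whose closure lies in $\{r(f)<|w|<1\}\setminus f(\gamma)$. Then $H_{\nu_k}\to H_\nu$ uniformly on $\overline O$, so $\Re H_{\nu_k}>0$ there for large $k$. Suitably normalized, the functions $\Re\int\sqrt{H_{\nu_k}}\,\mathrm dw/w$ converge to $p_\nu$ locally uniformly in $O$. By Lemma~\ref{LM_Schiffer} they are constant on $K_j(f_k)$. As in Step~1, $p_\nu$ is constant on $K_j(f)$.

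\Step4 Step~3 with $V=\F(D)$ gives a $\tau$-critical map that maximizes $J_\tau$. It remains to show that the set $I$ of all $\tau$ with at least two $\tau$-critical maps is empty.

The set $I$ is closed. Indeed, let $\tau_k\to\tau$, and let $f_k\ne g_k$ be $\tau_k$-critical. By compactness and Step~1, we may assume that they converge to $\tau$-critical maps $f$ and $g$. If $f=g$, then for large $k$ Step~2 gives both $J_{\tau_k}(g_k)<J_{\tau_k}(f_k)$ and the reverse inequality. Hence $f\ne g$.

The set $I$ is open in $[0,1]$. Indeed, by Step~2, two distinct $\tau$-critical maps are strict local maximum points of $J_\tau$. Small disjoint closed balls around them satisfy the hypothesis of Step~3, and they still satisfy it for all $\tau'$ near $\tau$. So each ball contains a $\tau'$-critical map.

Finally, for $\tau=0$ we have $\nu=\delta_0$, $H_\nu=1$ and $p_\nu=\log|w|$. Thus $f$ is $0$-critical exactly when $f(D)$ is a circularly slit disk, and there is only one such $f$. Hence $0\notin I$, and $I=\emptyset$.
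\end{proof}

\section{Proof of Theorem~\ref{TH_main}}\label{S_main}
After applying a Riemann map, we may assume that $\Omega$ is a perforated disk $D=\D\setminus K$, that $z=0$, and that the distinguished boundary component is $\partial\D$.

As in \cite{DGZ,GR}, it suffices to prove~(B) for $f\in\F(D)$. Indeed, let $f$ be as in~(B), and let $G$ be $f(D)$ with its holes filled in. If $G=\D$, then a rotation of $f$ belongs to $\F(D)$. If $G\neq\D$, then a Riemann map $T\colon G\to\D$ fixing $0$ satisfies $|T(w)|>|w|$ for $w\ne0$, so $T\circ f$ is strictly better than $f$.

\subsection{Existence}
For large $k$, the set $\gamma_k:=\{z\colon\dist(z,K)=1/k\}$ is a screen. Condition~\eqref{EQ_small} holds for it with $c=0$ and $z_*$ close to $0$. Let $f_k$ be the $1$-critical map, $\mu_k$ an associated measure, and $r_k:=\min_{\gamma_k}|f_k|$. Along a subsequence, $f_k\to f\in\F(D)$, $r_k\to r<1$, and $\mu_k$ tends weakly to a probability measure $\mu$ on $\{|w|=r\}$.

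For large $k$, any given compact subset of $f(D)$ is covered by the image under $f_k$ of a fixed compact subset of $D$. It is therefore disjoint from $f_k(\gamma_k)$. Hence $\supp\mu\subset\D\setminus f(D)$, and $d(f)\le r$. On the other hand, \eqref{EQ_gap} and Lemma~\ref{LM_compact}\,(B) give $d(f)\ge r$.

Let $w\in\partial K_j(f)$, and choose $w_k\in K_j(f_k)$ tending to $w$. By~\eqref{EQ_Hbounds}, the integrand in the second formula of~\eqref{EQ_p} for $p_{\mu_k}(w_k)$ is $O\big((t-|w_k|)^{-1/2}\big)$, uniformly in $k$. Hence $p_{\mu_k}(w_k)\to p_\mu(w)$. So $p_\mu$ is constant on $\partial K_j(f)$, and by the maximum principle on $K_j(f)$. Thus $f(D)$ is a balanced slit disk.

\subsection{Extremality and uniqueness}
Suppose now that $D$ itself is balanced, with radius $r$ and measure $\mu$, and let $g\in\F(D)$. We show that there is $c>0$ such that
\begin{equation}\label{EQ_stability}
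\log d(g)+c\,\ell_{z_*}(g)^2\le\log r\qquad\text{for all sufficiently small $z_*\ne0$.}
\end{equation}
This implies $d(g)\le r$. In the case of equality, $|g(z)|=|z|$ near $0$, so $g=\id$. Therefore every normalized map onto a balanced slit disk is the unique maximum point of $d$. This proves both~(B) and the uniqueness in~(A).

\Step1 We first move the holes off the circle $\partial\D_r$. For small $\eta>0$ and $w\in K$, let $w^\eta$ be the point on the ray from $0$ through $w$ at which $p_\mu(w^\eta)=p_\mu(w)+\eta$. By Remark~\ref{RM_shape}, $|w^\eta|>r$, and $w\mapsto w^\eta$ is a homeomorphism of $K$ onto a set $K^\eta$ that tends uniformly to the identity as $\eta\to0$. Thus $D_\eta:=\D\setminus K^\eta$ is a perforated disk. Its holes $K_j^\eta$ are arcs or points, and $p_\mu$ is constant on each of them.

Let $\gamma_\eta$ be the boundary of the set
$$\Big\{\xi\colon|\xi|\ge r,\ \dist(\xi,K)\le2\max_{w\in K}|w^\eta-w|\Big\}.$$
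This set contains $K^\eta$ in its interior and does not contain $0$. So $\gamma_\eta$ is a screen in $D_\eta$. Moreover, $\supp\mu\subset\gamma_\eta$ and $\min_{\gamma_\eta}|w|=r$.

Let $D_*$ be a perforated disk whose holes are closed Jordan neighbourhoods of the $K_j$, and let $t$ be the constant of Lemma~\ref{LM_compact}\,(A) for $D_*$. For small $\eta$, each $f\in\F(D_\eta)$ restricts to an element of $\F(D_*)$, and $f(\gamma_\eta)$ lies in the holes of $f(D_*)$. Hence $t\le r(f)\le1-t$. It follows that \eqref{EQ_small} holds for $D_\eta$ and $\gamma_\eta$ whenever $0<|z_*|\le t^2/2$, with a constant $c>0$ that depends only on $t$.

Since $\ell_{z_*}(\id)=0$, the identity map of $D_\eta$ is $1$-critical. By Proposition~\ref{PR_reg},
\begin{equation}\label{EQ_eta}
\log\min_{\gamma_\eta}|f|+c\,\ell_{z_*}(f)^2\le\log r\qquad\text{for all }f\in\F(D_\eta).
\end{equation}

\Step2 We next transfer $g$ to $D_\eta$. Let $\psi_j^\eta$ be the conformal map of $\overline\C\setminus K_j^\eta$ onto $\overline\C\setminus K_j$ that fixes $\infty$ and has positive derivative there. If $K_j$ is a point, we take a translation. By Carath\'eodory's kernel theorem, $\psi_j^\eta\to\id$ locally uniformly in $\C\setminus K_j$. Fix smooth functions $\theta_j$ with disjoint compact supports in $\D\setminus\{0\}$ such that $\theta_j=1$ near $K_j$, and put
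$$\Psi_\eta:=\id+\sum_j\theta_j\,(\psi_j^\eta-\id).$$
For small $\eta$, this is a proper local diffeomorphism of $D_\eta$ to $D$. It is the identity near $\partial\D$, so it has degree one and is a diffeomorphism. It fixes $0$, and its Beltrami coefficient tends uniformly to $0$.

By the measurable Riemann mapping theorem \cite[Chapter~V]{Ah}, there is a quasiconformal automorphism $T_\eta$ of $\D$, fixing $0$ and $1$, whose Beltrami coefficient equals that of $(g\circ\Psi_\eta)^{-1}$ on $g(D)$ and vanishes elsewhere. Moreover, $T_\eta\to\id$ uniformly. The map $T_\eta\circ g\circ\Psi_\eta$ is conformal. After a rotation it gives $g_\eta\in\F(D_\eta)$, and $g_\eta\to g$ locally uniformly in $D$.

Let $d'<d(g)$. For small $\eta$, the disk $\D_{d'}$ is covered by the image under $g_\eta$ of a fixed compact subset of $D$, and this subset is disjoint from $\gamma_\eta$. Hence $\min_{\gamma_\eta}|g_\eta|\ge d'$. Apply~\eqref{EQ_eta} to $g_\eta$, let $\eta\to0$, and then let $d'\to d(g)$. This gives~\eqref{EQ_stability}. \qed

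\section{Proof of Theorem~\ref{TH_fail}}\label{S_fail}
\noindent\textsc{Proof of (A).} If $z\in E_j$, then by \cite[Lemma~1]{So} the map $f_{z,j}$ maximizes $\dist(0,\partial f(\Omega))$ among all $f\in\mathcal U(\Omega)$ satisfying~\eqref{EQ_norm}. So $f_{z,j}=F_{z,j}$ by Theorem~\ref{TH_main}.

Conversely, suppose that $f_{z,j}(\Omega)$ is balanced, with radius $r$ and measure $\mu$, and that it has a slit of radius $\rho>r$. The real-analytic function $p_\mu$ is constant on an arc of $\partial\D_\rho$, hence on the whole circle. So $p_\mu$ is a multiple of $\log|w|$ for $\rho<|w|<1$, and $H_\mu$ is a positive constant there. But $H_\mu$ is holomorphic in the connected set $\D\setminus\supp\mu$, and $H_\mu(0)=0$. This contradiction shows that $z\in E_j$. The second sentence of~(A) now follows from Theorem~\ref{TH_main}.

\medskip
For the remaining parts we take $j=0$ and assume, by conformal invariance, that $\Omega$ is bounded by analytic Jordan curves with $\Gamma_0$ outermost. Let $\omega_k$ be the harmonic measure of $\Gamma_k$, and let $2\pi\lambda_{kl}$ be its outward flux through $\Gamma_l$. We recall from \cite[Section~3]{GR} that $\sum_{l\ge0}\lambda_{kl}=0$, that $\lambda_{kl}<0$ for $k\ne l$, that the matrix $[\lambda_{kl}]_{k,l\ge1}$ is invertible, and that the radii $r_l$ of the slits of $f_{z,0}(\Omega)$ satisfy
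$$\sum_{l\ge1}\lambda_{kl}\log\frac1{r_l}=\omega_k(z),\qquad k=1,\ldots,m-1.$$
With $v_k:=\omega_k/|\lambda_{k0}|$, it follows that
$$E_0=\big\{z\in\Omega\colon v_1(z)=\cdots=v_{m-1}(z)\big\},$$
and that for $z\in E_0$ the common radius is $e^{-v_1(z)}$.

Thus $E_0$ is contained in the zero set $Z\subset\Omega$ of
$$v:=v_1-\frac{v_2+\cdots+v_{m-1}}{m-2}.$$
This function is a non-zero constant on each of $\Gamma_1,\ldots,\Gamma_{m-1}$. It vanishes on $\Gamma_0$ and extends harmonically across $\Gamma_0$. Near a zero of order $q$, the zero set of a harmonic function consists of $q$ analytic arcs crossing at equal angles. Hence $Z\cup\Gamma_0$ is a finite graph whose edges are analytic up to their endpoints and whose vertices have degree at least~$2$.

\medskip
\noindent\textsc{Proof of (B).} Here $E_0=Z$. By the maximum principle, each component of $\Omega\setminus Z$ is adjacent to $\Gamma_1$ or to $\Gamma_2$. So the graph has exactly two bounded faces, and its first Betti number is~$2$.

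The flux of $v$ through $\Gamma_0$ is zero, so the normal derivative of $v$ vanishes at two or more points of $\Gamma_0$. These points are vertices of degree at least~$3$. Each component of the graph contributes $1+\frac12\sum(\deg-2)$ to the Betti number, the sum being taken over its vertices. Therefore the graph is connected, it has exactly two vertices of degree~$3$, both on $\Gamma_0$, and all other vertices have degree~$2$. This means that $Z$ is a simple analytic arc with both ends on $\Gamma_0$.

As $z\to\Gamma_0$ along $E_0$, we have $\dist(0,\partial F_{z,0}(\Omega))=e^{-v_1(z)}\to1$. Now let $k\ne0$. Remove a closed collar of $\Gamma_0$ from $\Omega$, and fix a point $z_0$ in the remaining domain. Let $T$ be an automorphism of $\D$ such that $T\circ F_{z,k}$ vanishes at $z_0$. We apply Lemma~\ref{LM_compact}\,(A) to a conformal copy of the remaining domain with $\Gamma_k$ outermost. It shows that for $z$ in the collar, the point $T(0)$ and the holes of $T(F_{z,k}(\Omega))$ lie in a fixed compact subset of $\D$. Their hyperbolic distance is thus bounded, and $\dist(0,\partial F_{z,k}(\Omega))$ stays away from~$1$. By~(A), formula~\eqref{EQ_conj} holds on $E_0$ near its ends.

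\medskip
\noindent\textsc{Proof of (C).} Suppose that $E_0$ is infinite. On a closed edge of the graph, each difference $v_k-v_l$ either vanishes identically or has finitely many zeros. So $E_0$ contains an open edge. By analytic continuation, whenever such an edge reaches a vertex in $\Omega$, the opposite edge also lies in $E_0$. Hence $E_0$ contains a Jordan curve, or a simple arc with both ends on $\Gamma_0$.

This curve divides $\Omega$ into two parts. Since $m-1\ge3$, two components $\Gamma_k\neq\Gamma_l$ with $k,l\ge1$ bound the same part. Then $v_k-v_l$ vanishes on the whole boundary of the other part, and hence identically. This is impossible, since $v_k-v_l>0$ on $\Gamma_k$.

\medskip
\noindent\textsc{Proof of (D).} If some $E_j$ is non-empty, then $\Omega$ is conformally equivalent to a disk with $m-1$ slits on one circle. Up to rotation, such disks depend on $2m-2$ real parameters. Nearby members of this family are related by diffeomorphisms that depend smoothly on the parameters. So their marked conformal types form a countable union of $C^1$ images of open subsets of $\R^{2m-2}$ in the reduced Teichm\"uller space of $m$-connected domains. That space has dimension $3m-6$, which exceeds $2m-2$ for $m\ge5$. Hence the union has measure zero. \qed

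\end{document}
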